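# Optimal speed and efficiency of the pathway to ultracold bosonic ²³Na³⁹K ground state molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

We theoretically determine how fast and how completely a weakly bound Feshbach molecule can be converted into a ground state molecule. The Pump laser also couples the excited state to the scattering continuum, and this causes a loss that no laser power removes. We treat this coupling nonperturbatively for a zero-range dimer of binding energy $E_b$ and optimize over all pulses. The smallest loss in a time $T$ falls as $\exp(-\lambda E_bT/\hbar)$ with the sharp constant $\lambda=2\pi/(3\sqrt3)\approx1.209$. Explicit chirped pulses attain this exponent, whereas unchirped transfer has exponent 1. If the dimer decays at a rate $\gamma\ll E_b/\hbar$, the smallest loss at any duration is asymptotically $(\hbar\gamma/\pi E_b)\ln(E_b/\hbar\gamma)$. For the published ²³Na³⁹K parameters, the best efficiency in this model lies between 98.1% and 99.5%.

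## 1. Introduction

Most ultracold gases of polar molecules are made by associating atoms into Feshbach molecules and transferring these to the rovibrational ground state by stimulated Raman adiabatic passage (STIRAP) [1, 2]. A Pump laser couples the Feshbach state to an excited state, and a Stokes laser couples the excited state to the ground state. Every molecule is usually created and detected by this transfer, so its efficiency matters twice.

For bosonic ²³Na³⁹K, Voges et al. [3] identified a pathway through the mixed states $|B^1\Pi,v=8\rangle$ and $|c^3\Sigma^+,v=30\rangle$. The same group then prepared dimers with $E_b=h\times100$ kHz and a lifetime of about 0.3 ms [4], and transferred up to 70% of them with 12 µs pulses [5]. For RbCs, 98.7(1)% has been reached [6]. Such results are analyzed with a few discrete levels, and the same holds for the theory of optimal pulses [7–10]. The three-level loss is about $\pi^2\Gamma/(\Omega^2T)$, where $\Gamma$ is the excited state decay rate and $\Omega$ the Rabi frequency [6]. It vanishes at high laser power, however short the transfer.

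For a weakly bound dimer this cannot be right. The excited states in [3] were found by photoassociation from the scattering threshold, and the same coupling stimulates their dissociation during STIRAP. Related effects are known from the rate limit for photoassociation of condensates [11, 12], from STIRAP out of the continuum [13] and from dark state control of scattering [14]. To our knowledge, the optimal transfer of a bound dimer in the presence of this channel has not been determined.

In this paper, we find the sharp asymptotic laws for that optimum. The lower bounds on the loss hold for any number of lasers and excited hyperfine levels. The matching pulses need only two lasers and one excited level.

We introduce the model and the tools in Sec. 2. The speed limit is derived in Sec. 3 and the efficiency limit at finite lifetime in Sec. 4. In Sec. 5 we evaluate the bounds for ²³Na³⁹K.

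## 2. Model and procedures

### 2.1. A dimer with a short-range source

We set $\hbar=E_b=1$ and measure lengths in units of the scattering length. In the zero-range model [15], the reduced radial wavefunction obeys $i\partial_t\varphi=(1-\partial_r^2)\varphi$ for $r>0$. Without lasers, $\varphi'(0)+\varphi(0)=0$. The bound state $\sqrt2e^{-r}$ has energy 0, and the scattering states

$$u_k(r)=\sqrt{2/\pi}\;\frac{k\cos kr-\sin kr}{\sqrt{1+k^2}}$$

have energy $\nu=1+k^2$.

A process acting only at short range changes only the boundary condition. We describe it by the *source* $g(t)=i\sqrt2\,[\varphi'(0,t)+\varphi(0,t)]$. This covers transitions to compact molecular levels as well as modulations of the scattering length. We also let the bound state decay at a rate $\gamma\ge0$. Green's identity gives, for the bound and scattering amplitudes,

$$\dot c=-g-\tfrac\gamma2c,\qquad \dot a_k=-i\nu a_k-u_k(0)\,g/\sqrt2,\qquad c(0)=1,\quad a_k(0)=0. \tag{1}$$

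The dissociated population is therefore

$$D(t)=\int_1^\infty w(\nu)\left|\int_0^t g(s)e^{i\nu s}ds\right|^2d\nu,\qquad w(\nu)=\frac{\sqrt{\nu-1}}{2\pi\nu}\le\frac1{4\pi}. \tag{2}$$

The net population delivered to short range is

$$F(t)=1-|c(t)|^2-D(t)-\gamma\int_0^t|c|^2ds=2\,\mathrm{Re}\int_0^tc^*g\,ds-D(t). \tag{3}$$

The short-range levels are initially empty, so $F$ cannot be negative. We call a bounded source on $[0,T]$ *admissible* if $F(t)\ge0$ throughout. In that case $|c|\le1$. The *loss* is $\delta=1-F(T)$, and every transfer has efficiency $\eta\le1-\delta$. We write $\delta_{\min}(T)$ for the infimum of $\delta$ over admissible sources. Extending a source by zero does not change its loss.

Throughout, $G(t)=\int_0^tg\,ds$ and $\hat g(\nu)=\int_0^Tg\,e^{i\nu t}dt$. The letter $C$ denotes positive constants that may change from line to line.

### 2.2. Laser pulses for a prescribed source

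Let $e$ and $f$ be the amplitudes of the excited state and the ground state. Detunings are included in the phases of the complex Rabi frequencies $\Omega_P$ and $\Omega_S$. Then

$$g=\tfrac i2\Omega_P^*e,\qquad i\dot e=-\tfrac i2\Gamma e+\tfrac12\Omega_PA+\tfrac12\Omega_Sf,\qquad i\dot f=\tfrac12\Omega_S^*e. \tag{4}$$

The Pump couples to the full short-range amplitude

$$A(t)=\frac{\varphi(0,t)}{\sqrt2}=c(t)-\int_0^tm(t-s)g(s)\,ds,\qquad m(t)=\int_1^\infty w\,e^{-i\nu t}d\nu .$$

The usual three-level model results from setting $m=0$. Rotating the contour to $\nu=1-is$ gives

$$\int_0^\infty|m|\,dt\le\frac1{2\pi}\int_0^\infty\frac{ds}{\sqrt{s(1+s^2)}}<1 .$$

Hence (1) and (4) form a Volterra system with a unique solution for bounded pulses, and $|A|\le|c|+\sup|g|$. Moreover $\dot F=2\,\mathrm{Re}(g^*A)$, so that $F+|e(0)|^2+|f(0)|^2=|e|^2+|f|^2+\Gamma\int_0^t|e|^2ds$.

We obtain the pulses by inverse engineering, in the spirit of [9].

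**Lemma 1.** *Let $g$ be admissible with loss $\delta$. For any $\alpha,\sigma>0$ there are bounded pulses whose efficiency $\eta=|f(T)|^2$, starting from $e=f=0$, satisfies*

$$\sqrt{1-\eta}\le\sqrt{\delta+\epsilon}+\sqrt{\epsilon+\sigma^2},\qquad\epsilon=\alpha^2(1+\Gamma T). \tag{5}$$

*Proof.* First consider the auxiliary initial vector $(c,e,f)=(1,\alpha,f_0)$ with $f_0^2=\Gamma\alpha^2T+\sigma^2$. Choose

$$\Omega_P=\frac{2ig^*}{\alpha},\qquad\Omega_S=\frac{i\Gamma\alpha-\Omega_PA}{f}, \tag{6}$$

where $f$ solves the last equation of (4) with $e=\alpha$. Then $e\equiv\alpha$ and the source is $g$. The population balance gives

$$|f|^2=f_0^2+F-\Gamma\alpha^2t\ge\sigma^2+F .$$

Thus $f$ never vanishes, and the pulses are bounded.

Now fix these pulses. The initial squared norm minus $|f(T)|^2$ is a nonnegative quadratic form in the initial vector, bounded by its squared norm. It equals $\delta+\epsilon$ on the auxiliary vector. The true vector $(1,0,0)$ differs from the auxiliary one by a vector of squared norm $\epsilon+\sigma^2$. The triangle inequality gives (5). ∎

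Letting $\alpha,\sigma\to0$ shows that $1-\delta_{\min}(T)$ is exactly the supremum of the efficiency over all pulses.

### 2.3. Two estimates

By (2) and Plancherel's theorem,

$$D(t)\le\tfrac12\int_0^t|g|^2ds. \tag{7}$$

Analytic sources obey a much stronger bound at the final time.

**Lemma 2.** *Let $g$ extend analytically to $\mathrm{Im}\,t>0$ with $|g(t)|\le Ce^{\mathrm{Im}\,t}/(1+|t|)$. Then, for $T\le\infty$,*

$$D(T)\le\tfrac12\int_{\mathbb R\setminus[0,T]}|g|^2dt .$$

*Proof.* The function $e^{it}g$ lies in the Hardy space $H^2$. By the Paley–Wiener theorem [16], $\int_{\mathbb R}ge^{i\nu t}dt=0$ for almost every $\nu>1$. We may therefore replace $[0,T]$ in (2) by its complement and apply Plancherel's theorem. ∎

Lower bounds come from analytic test functions. Such multipliers are a standard tool in the boundary control of Schrödinger equations [17]. Here we combine them with the constraint $|c|\le1$.

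**Lemma 3.** *Let $K'$ be analytic for $\mathrm{Im}\,t>0$, with at most inverse square root singularities on the real axis and $|K'(t)|\le Ce^{-\mathrm{Im}\,t}/|t|^2$ for large $|t|$. Put $K(t)=\int_{-\infty}^tK'ds$ and $V=\int_{\mathbb R}|K'|dt$. Suppose that $K'$ is real and nonpositive on $(0,t_1)$, where $t_1\le T$. If $\gamma\le1$, every admissible source satisfies*

$$\mathrm{Re}\,K(t_1)+\int_0^{t_1}\mathrm{Re}(1-c)\,|K'|\,dt-\int_{t_1}^T|K'|\,dt\le V\sqrt\delta. \tag{8}$$

*Proof.* Closing the contour above shows that $\int K'e^{-i\nu t}dt=0$ for $\nu\le1$. Hence $K$ vanishes at $\pm\infty$, and

$$K(t)=\int_1^\infty\tilde K(\nu)e^{i\nu t}d\nu,\qquad|\tilde K(\nu)|\le\frac V{2\pi\nu}.$$

It follows that $|K|\le V/2$, that $\|K\|_2^2\le V^2/2\pi$, and that $\int_1^\infty|\tilde K|^2/w\,d\nu\le V^2/2$. Integration by parts with (1) gives

$$K(0)+\int_0^TcK'dt=c(T)K(T)+\int_1^\infty\tilde K\hat g\,d\nu+\frac\gamma2\int_0^TcK\,dt .$$

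By the Cauchy–Schwarz inequality, the modulus of the right side is at most $V\sqrt\delta\,(\frac14+\frac12+\frac\gamma{8\pi})^{1/2}\le V\sqrt\delta$. On the left, insert $K(0)=K(t_1)+\int_0^{t_1}|K'|dt$, take real parts, and use $|c|\le1$ on $(t_1,T)$. ∎

## 3. Transfer in a finite time

In this section $\gamma=0$ and $\lambda=2\pi/(3\sqrt3)$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all sufficiently large $T$,*

$$\exp\left(-\lambda T-CT^{1/5}\right)\le\delta_{\min}(T)\le CT^{-1/5}e^{-\lambda T}. \tag{9}$$

*For every $\Omega\ge2\Gamma$, explicit pulses with $|\Omega_P|,|\Omega_S|\le\Omega$ achieve*

$$1-\eta\le C\left[T^{-1/5}e^{-\lambda T}+T^{2/5}(1+\Gamma T)/\Omega^2\right]. \tag{10}$$

### 3.1. The phase function

Both sides of (9) come from one function of $x=t/T$. Define

$$S=\sqrt{x(\tfrac23-x)},\qquad v=\sqrt{\frac{2-3x}x},\qquad\Phi=S-\frac\lambda\pi\arctan v. \tag{11}$$

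The roots are positive on $(0,\frac23)$ and are continued into $\mathrm{Im}\,x>0$. There $\mathrm{Re}\,S\ge0$, the variable $v$ lies in the fourth quadrant, and $0\le\mathrm{Re}\arctan v\le\pi/2$. Differentiation gives

$$\Phi'(x)=\frac{(\frac23-x)^{3/2}}{x^{1/2}(1-x)}. \tag{12}$$

We read off four properties.

1. On $(0,\frac23)$, $\Phi$ is real and increases from $-\lambda/2$ to 0.
2. On $(\frac23,1)$, $\Phi=i\psi$ with $\psi'$ positive and increasing.
3. For real $x$ outside $[0,1]$, $\mathrm{Re}\,\Phi=-\lambda/2$.
4. In the upper half-plane, $\mathrm{Re}\,\Phi-\mathrm{Im}\,x$ is bounded.

Near $x=\frac23$ we have $\Phi\simeq-B(\frac23-x)^{5/2}$ with $B=\frac65\sqrt{3/2}$. Equivalently, $\Phi\simeq-av^5$ with $a=8/(135\sqrt3)$.

### 3.2. Pulses that attain the limit

We choose

$$g(t)=\frac{h(t/T)}{TM},\qquad h=\frac{e^{T\Phi}}{1+3S},\qquad M=\int_0^1h\,dx. \tag{13}$$

The phase of this source is constant for two thirds of the transfer. Its frequency is then chirped downward, away from the continuum. By construction $c(T)=0$.

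**Normalization.** Let $M_0=\int_0^\infty e^{-BTs^{5/2}}ds$, which is proportional to $T^{-2/5}$. Laplace's method gives $\int_0^{2/3}h\,dx=(1+o(1))M_0$.

For $x>\frac23$, integration by parts and property 2 give $|\int_x^1h\,dx'|\le C/(T\psi'(x))$. The part of the integral beyond $\frac23+NT^{-2/5}$ is therefore at most $CN^{-3/2}M_0$. On the remaining part we rescale by $T^{2/5}$, let $T\to\infty$ and then let $N\to\infty$. Uniformly in $x\ge\frac23$,

$$\int_x^1h\,dx'=\int_{x-2/3}^\infty e^{iBTs^{5/2}}ds+o(M_0). \tag{14}$$

For $p>1$ and $s_0\ge0$, the substitution $s^p=s_0^p+iy$ shows that

$$\left|\int_{s_0}^\infty e^{is^p}ds\right|\le\int_0^\infty e^{-s^p}ds. \tag{15}$$

At $s_0=0$ equality holds, and the integral on the left has phase $\pi/2p$. Consequently

$$M=(1+e^{i\pi/5}+o(1))M_0=\left(2\cos\tfrac\pi{10}\,e^{i\pi/10}+o(1)\right)M_0 .$$

Since $|h|\le1$ on $[0,1]$, we also obtain $|g|\le CT^{-3/5}$.

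**Admissibility.** For $t\le2T/3$ the source has constant phase $-\pi/10+o(1)$. Thus $\int_0^t|g|\,ds=|G|$, and $|G|\le1/(2\cos\frac\pi{10})+o(1)<0.53$. By (3) and (7), for large $T$,

$$F\ge|G|\left(2\cos\tfrac\pi{10}-0.53-o(1)\right)\ge|G|. \tag{16}$$

For $t\ge2T/3$, equations (14) and (15) give $|c|<0.53$, and (7) gives $D\le CT^{-1/5}$. Hence $F\ge\frac12$, and the source is admissible.

**Loss.** By property 4, Lemma 2 applies. For real $x$ outside $[0,1]$ we have $|1+3S|=|3x-1|$. Property 3 then gives

$$\delta=D(T)\le\frac{e^{-\lambda T}}{2T|M|^2}\left(\frac13+\frac16\right)\le CT^{-1/5}e^{-\lambda T}.$$

This is the upper bound in (9).

**Rabi frequencies.** On $[0,\frac23]$, the function $\ln h$ is Hölder continuous with exponent $\frac12$ and constant $CT$. So for $t\le2T/3$, $|g|$ changes by a bounded factor over any time interval of length $1/T$. This implies $|g|\le C(|g(0)|+T|G|)$. Combining it with $|g|\le CT^{-3/5}$, we get

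$$|g|^2\le C\left(|g(0)|^2+T^{2/5}|G|\right).$$

In Lemma 1 take $\sigma^2=\alpha^2+|g(0)|^2$, where $|g(0)|^2\le CT^{-6/5}e^{-\lambda T}$. The bound $|f|^2\ge\sigma^2+F$ and the two lower bounds on $F$ give $|g/f|\le CT^{1/5}$ at all times. By (6),

$$|\Omega_P|\le C/\alpha,\qquad|\Omega_S|\le\Gamma+CT^{1/5}/\alpha .$$

Choosing $\alpha=2CT^{1/5}/\Omega$ in (5) proves (10).

### 3.3. Lower bound on the loss

Let $b>0$ be a constant, fixed below, and put $z=T^{1/5}v$. We apply Lemma 3 with $t_1=2T/3$ and

$$K'(t)=\frac W{(1+z)^2}\frac{dz}{dt},\qquad W=\exp\left(-T\Phi+bT^{1/5}\arctan v\right). \tag{17}$$

The growth conditions follow from property 4 and $dv/dx=-1/(x^2v)$. On $(0,t_1)$ we have $W>0$ and $z$ decreases, so $K'<0$. On $(t_1,T)$ we have $|W|=1$.

As $t$ runs over the real axis, $z$ covers the positive real axis and the negative imaginary axis once each. Therefore

$$\int_{t_1}^T|K'|\,dt\le\frac\pi2,\qquad V\le\left(1+\frac\pi2\right)\exp\left(\frac{\lambda T+\pi bT^{1/5}}2\right).$$

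The middle term of (8) is nonnegative, so

$$\mathrm{Re}\,K(t_1)-\pi/2\le V\sqrt\delta. \tag{18}$$

It remains to choose $b$ so that the left side is at least 1.

By Cauchy's theorem, $K(t_1)$ is minus the integral of $K'$ along the vertical line $x=\frac23+iy$. On this line, (12) gives

$$\arg\frac{d\Phi}{dy}=-\frac\pi4+\arctan3y-\frac12\arctan\frac{3y}2\in\left(-\frac\pi4,\frac\pi4\right).$$

Hence $\mathrm{Re}\,\Phi\ge\min(y^{5/2},y)/C$.

Substitute $y=\frac29\rho^2T^{-2/5}$ and write $\omega=e^{-i\pi/4}$. For fixed $\rho$ and $T\to\infty$, we have $z\to\omega\rho$, $dz/d\rho\to\omega$ and $W\to\exp[\omega(b\rho-a\rho^5)]$. For all $T\ge1$,

$$|dz/d\rho|\le C,\qquad|1+z|\ge1,\qquad|W|\le\exp\left[Cb\rho-\min(\rho^5,\rho^2)/C\right].$$

Dominated convergence now yields $K(t_1)\to-J(b)$, where

$$J(b)=\omega\int_0^\infty\frac{\exp[\omega(b\rho-a\rho^5)]}{(1+\omega\rho)^2}\,d\rho .$$

The function $b\rho-a\rho^5$ has a single maximum, at $\rho_b=(b/5a)^{1/4}$. Since $\mathrm{Re}\,\omega>0$, Laplace's method gives, as $b\to\infty$,

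$$J(b)\sim\frac1{\omega\rho_b^2}\left(\frac\pi{10a\omega\rho_b^3}\right)^{1/2}\exp\left(\tfrac45\omega b\rho_b\right).$$

So $|J(b)|\to\infty$, while its continuous argument tends to $-\infty$. We can therefore fix $b$ such that $J(b)$ is real and at most $-3$. For large $T$, (18) then gives $1\le V\sqrt\delta$. This is the lower bound in (9), and Theorem 1 is proved. ∎

### 3.4. Unchirped transfer

In resonant three-level STIRAP the amplitude $c$ is real, so the source has a constant phase. This restriction lowers the exponent from $\lambda$ to 1. Here all constants are explicit.

**Proposition 1.** *Let $\delta_{\rm u}(T)$ be the infimum of the loss over admissible sources that are real up to a constant phase factor. For $T\ge2$,*

$$\frac1{1+7.17\,e^T}\le\delta_{\rm u}(T)\le\frac2{\pi^2T\,I_1(T/2)^2}\sim\frac2\pi e^{-T}, \tag{19}$$

*where $I_1$ is the modified Bessel function.*

*Proof.* For such a source, $|\hat g|$ is even on the real axis. The function $\ln|\hat g(\nu)e^{-i\nu T/2}|-\frac T2\mathrm{Re}\sqrt{1-\nu^2}$ is subharmonic and bounded above in the plane slit along the real rays $|\nu|\ge1$. The harmonic measure of the two slits at $\nu=0$, folded onto $(1,\infty)$, has density $q=2/(\pi\nu\sqrt{\nu^2-1})$. Jensen's inequality then gives

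$$|1-c(T)|^2=|\hat g(0)|^2\le e^T\exp\int_1^\infty q\ln|\hat g|^2d\nu\le e^TD(T)\exp\int_1^\infty q\ln\frac qw\,d\nu .$$

We have $q/w=4/[(\nu-1)\sqrt{\nu+1}]$. Under $\nu=1/\cos\phi$, the measure $q\,d\nu$ becomes uniform on $(0,\pi/2)$. The averages of $\ln(\nu\pm1)$ are $\pm4\mathcal G/\pi$, where $\mathcal G=0.91596\ldots$ is Catalan's constant. The last exponential thus equals $4e^{2\mathcal G/\pi}<7.17$. Minimizing $|c(T)|^2+|1-c(T)|^2/(7.17e^T)$ over $c(T)$ gives the lower bound.

For the upper bound, use the construction (13) with

$$h=\frac{e^{TS_1}}{1+2S_1},\qquad S_1=\sqrt{x(1-x)}. \tag{20}$$

This is a variant of the "exponential of semicircle" window [18]. Window functions were applied to adiabatic pulses in [19]. We have

$$M\ge\frac12\int_0^1e^{TS_1}dx\ge\frac\pi2I_1(T/2).$$

For real $x$ outside $[0,1]$, $|h|=1/|2x-1|$. Lemma 2 therefore gives $D(T)\le1/(2TM^2)$, which is the stated bound.

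Finally, $\sup g\le e^{T/2}/[\pi TI_1(T/2)]$. This expression decreases with $T$ and is below 0.77 at $T=2$. By (7), $F\ge G(2-G-0.39)\ge0$, so the source is admissible. ∎

## 4. Transfer at finite dimer lifetime

For $\gamma>0$, a slow transfer loses dimers by decay and a fast one loses them by dissociation. Let $\delta_*(\gamma)=\inf_T\delta_{\min}(T)$.

**Theorem 2.** *As $\gamma\to0$,*

$$\delta_*(\gamma)=(1+o(1))\,\frac\gamma\pi\ln\frac1\gamma. \tag{21}$$

*For every $\gamma>0$, every transfer obeys*

$$\eta\le\exp\left[-\frac{\gamma\,(1+\ln(1/\gamma))}{2\pi\,(1+\gamma^2/4)}\right]. \tag{22}$$

We now put $x=t/\tau$, with $\tau$ chosen below, and use the phase function

$$\Psi=S_1-\arctan\sqrt{\frac{1-x}x},\qquad\Psi'=\sqrt{\frac{1-x}x}.$$

On $(0,1)$, $\Psi$ is real, increases from $-\pi/2$ to 0, and satisfies $\Psi\le-\frac23(1-x)^{3/2}$. Its real part is $-\pi/2$ for $x<0$. For $x>1$ we have $\Psi=-i\psi$, where $\psi'=\sqrt{1-1/x}$ is increasing. In the upper half-plane, $\mathrm{Re}\,\Psi-\mathrm{Im}\,x$ is bounded.

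### 4.1. Lower bound

Take an admissible source with loss $\delta$. If $\delta>\gamma\ln(1/\gamma)$, there is nothing to prove. Otherwise set $\tau=\ln(1/\delta)/\pi$, so that $\tau\ge(1-o(1))\ln(1/\gamma)/\pi$. Extend the source by zero until $T\ge\tau$, and apply Lemma 3 with $t_1=\tau$ and

$$K'(t)=-\frac{e^{-\tau\Psi}}{\tau(1+2S_1)^2}.$$

Here $\int_\tau^\infty|K'|dt=\frac12$, so $|K(\tau)|\le\frac12$. Also $V\le2e^{\pi\tau/2}=2/\sqrt\delta$. Since $1+2S_1\le2$ on $(0,1)$, inequality (8) yields

$$\int_0^1\mathrm{Re}(1-c)\,e^{-\tau\Psi}dx\le12 .$$

Use $\mathrm{Re}(1-c)\ge0$ and $|c|^2\ge1-2\,\mathrm{Re}(1-c)$. For any fixed $0<\varepsilon<1$,

$$\delta\ge\gamma\int_0^{(1-\varepsilon)\tau}|c|^2dt\ge\gamma\tau\left[1-\varepsilon-24\exp\left(-\tfrac23\tau\varepsilon^{3/2}\right)\right].$$

Letting $\gamma\to0$ and then $\varepsilon\to0$ proves the lower half of (21).

### 4.2. Pulses that attain the limit

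Set $\tau=\ln(1/\gamma)/\pi$ and, for $t\ge0$,

$$g(t)=\frac{h(t/\tau)}{\tau M},\qquad h=Re^{\tau\Psi},\qquad R=(1+\tau^{1/4}S_1)^{-2},\qquad M=\int_0^\infty h\,dx. \tag{23}$$

For real $x$ outside $[0,1]$, $|R|=1/[1+\sqrt\tau\,x(x-1)]$. For $x>1$, the variation of $R$ on $(x,\infty)$ is at most $C|R(x)|$. Integration by parts therefore gives

$$\left|\int_x^\infty h\,dx'\right|\le\frac{C|R(x)|}{\tau\psi'(x)}. \tag{24}$$

On the scale $|x-1|\sim\tau^{-2/3}$ we have $R\to1$. The argument leading to (14) and (15) thus applies with $p=\frac32$ and the opposite sign of the phase. With $M_0=\int_0^\infty e^{-2\tau s^{3/2}/3}ds$, which is proportional to $\tau^{-2/3}$, it gives

$$M=(\sqrt3\,e^{-i\pi/6}+o(1))M_0 .$$

It also shows that $|G|\le1/\sqrt3+o(1)$ for $t\le\tau$. For $t\ge\tau$, the undamped amplitude $c_0=1-G$ obeys the same bound.

It follows that $|c_0|\le1$ for $t\le\tau$. For $t\ge\tau$ we have $|c_0|\le C|R|$: use the bound just found when $x-1\le\tau^{-2/3}$, and (24) otherwise. Since $\int_1^\infty|R|^2dx\le\tau^{-1/2}$, we obtain

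$$\|c_0\|_2^2\le(1+o(1))\tau,\qquad\sup|g|\le C\tau^{-1/3},\qquad\|g\|_2^2\le C\tau^{-1/6}.$$

Lemma 2 gives $D(\infty)\le C\tau^{-1/6}e^{-\pi\tau}=o(\gamma)$.

The true amplitude is

$$c(t)=c_0(t)-\frac\gamma2\int_0^te^{-\gamma(t-s)/2}c_0(s)\,ds .$$

The associated Fourier multiplier $-i\nu/(\gamma/2-i\nu)$ has modulus at most 1. Hence

$$\|c\|_2\le\|c_0\|_2,\qquad\sup|c-c_0|\le\tfrac12\sqrt\gamma\,\|c_0\|_2=o(1). \tag{25}$$

For $t\le\tau$, the second form of (3) gives $F\ge|G|(\sqrt3-1/\sqrt3-o(1))$. For $t\ge\tau$, the first form gives $F\ge\frac23-o(1)$. The source is therefore admissible on every interval $[0,T]$. As $T\to\infty$, its loss tends to

$$\gamma\|c\|_2^2+D(\infty)\le(1+o(1))\gamma\tau .$$

This proves (21). Lemma 1 supplies the corresponding laser pulses.

### 4.3. A bound for every lifetime

We adapt Szegő's argument from prediction theory [16]. Extend the source by zero, and let $P(\nu)=(\gamma/2\pi)/(\nu^2+\gamma^2/4)$. This is the Poisson kernel for the point $i\gamma/2$. Setting $w=0$ for $\nu<1$, equation (1) and Plancherel's theorem give

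$$\delta=\int_{\mathbb R}\left(P|1-\hat g|^2+w|\hat g|^2\right)d\nu=1-2\,\mathrm{Re}\,\hat g(i\gamma/2)+\int_{\mathbb R}(P+w)|\hat g|^2d\nu .$$

Put $\Sigma=\int P\ln(1+w/P)\,d\nu$. By Jensen's inequality and the subharmonicity of $\ln|\hat g|$, the last integral is at least $e^\Sigma|\hat g(i\gamma/2)|^2$. Minimizing over $\hat g(i\gamma/2)$ gives $\delta\ge1-e^{-\Sigma}$.

For $\nu\ge1$ we have $w/P\ge\nu\sqrt{\nu-1}/\gamma$ and $P\ge\gamma/[2\pi\nu^2(1+\gamma^2/4)]$. Therefore

$$\Sigma\ge\frac\gamma{2\pi(1+\gamma^2/4)}\int_1^\infty\ln\frac{\nu\sqrt{\nu-1}}\gamma\,\frac{d\nu}{\nu^2}=\frac{\gamma\,(1+\ln(1/\gamma))}{2\pi(1+\gamma^2/4)} .$$

This proves (22) and completes the proof of Theorem 2. ∎

## 5. Application to ²³Na³⁹K

At $E_b=h\times100$ kHz the time unit is $\hbar/E_b=1.59$ µs. The dimer size is about 60 nm, far larger than the range of the interatomic potential. The numbers below are evaluations of the closed formulas above.

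Without dimer decay, (19) brackets the shortest unchirped transfer at unlimited power. The sufficient durations correspond to $T=4.7$, 6.8 and 9.

| Efficiency | Necessary duration | Sufficient duration |
|---|---|---|
| 99% | 4.1 µs | 7.5 µs |
| 99.9% | 7.8 µs | 10.9 µs |
| 99.99% | 11.5 µs | 14.4 µs |

These durations are comparable to the 12 µs pulses of [5]. More laser power therefore cannot shorten an accurate unchirped transfer by a large factor.

The measured lifetime of 0.3 ms corresponds to $\gamma=5.31\times10^{-3}$. Inequality (22) then gives $\eta<99.48\%$ for all pulses. For the lifetime of about 1 ms quoted for a pure sample [5], it gives $\eta<99.82\%$.

In the other direction, consider the source (20) with decay included. Since $|c-c_0|\le\gamma T/2$, we have $F\ge G(2-G-0.39-\gamma T)$, so this source stays admissible for $\gamma T\le0.6$. Its symmetry gives $\|c_0\|_2^2\le\int c_0\,dt=T/2$. By (25),

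$$\delta\le\frac{\gamma T}2+\frac2{\pi^2T\,I_1(T/2)^2}.$$

At $T=6$, or about 9.5 µs, this is below 0.0181 for the 0.3 ms lifetime. The optimal efficiency in the model thus lies between 98.1% and 99.5%.

## 6. Conclusion and Outlook

We have extended the pathway of [3] to include the scattering continuum and found the asymptotically optimal transfer. The loss in a finite time has the sharp exponent $2\pi/(3\sqrt3)$, and reaching it requires phase modulation. A finite dimer lifetime imposes a loss of $(\hbar\gamma/\pi E_b)\ln(E_b/\hbar\gamma)$ to leading order. Both laws are independent of the excited state structure, and both are absent from the three-level description.

These results are theoretical and have three limitations.

- **Present experiments.** The 70% efficiency of [5] is limited by laser power and neighboring excited states, not by these bounds. Our attainment results assume an isolated excited level and noiseless, sufficiently strong lasers.
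- **Asymptotic regime.** Equations (9) and (21) give no numerical gain from chirping at a given duration. The chirp in (13) also diverges at the final instant, whereas the zero-range model holds only below the van der Waals energy.
- **Closed-channel population.** The sharp constants assume that all population starts in the long-range part of the dimer. If a fraction $Z$ starts in a closed channel, $|c|\le1$ can fail and the constants may change. The explicit lower bounds on the loss in (19) and (22) do not use that constraint and persist with a factor $1-Z$.

Within the model, an efficiency of 99.9% for ²³Na³⁹K requires a larger product of binding energy and lifetime than that of the dimers in [4, 5]. Changing the intermediate state or raising the laser power cannot replace this.
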